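# A critical drift for large claim size distributions: Big jumps, Kesten's bound, and ruin theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the supremum of a random walk with finite negative mean is weakly tail-equivalent to the integrated tail of its increments. The criterion involves an index $\kappa$ that measures the contribution of many big jumps. For heavy tails it says that the absolute value of the drift exceeds $\kappa(0)$. The same index gives the optimal exponential rate in Kesten's bound for every $O$-subexponential distribution. It vanishes on the class $\mathcal J$ of Beck, Blath and Scheutzow. We complete their partial Pakes–Veraverbeke–Embrechts theorem for $\mathcal J$: the side conditions are removed, and an exact asymptotic formula is added to the equivalent assertions. Finally, we show that the critical drift can be positive and finite, even for mixtures of exponential claims.

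## 1. Introduction

The ruin probability $\Psi$ of a renewal risk model is the tail of the supremum $M$ of a random walk with mean $a<0$. For large claims it is compared with the integrated tail $\overline{F_I}$ of the increments. The Pakes–Veraverbeke–Embrechts theorem, with the converse due to Korshunov, says that $\Psi\sim\overline{F_I}/|a|$ holds precisely when $F_I$ is subexponential [5, 7]. We ask when the two functions have the same order of magnitude:

$$\Psi\asymp\overline{F_I}.\tag{1.1}$$

Several sufficient conditions are known. Yang and Wang [15] obtain (1.1) for long-tailed, $O$-subexponential $F_I$ when the drift is large compared with a two-fold convolution constant. A local version is given in [12]. Beck, Blath and Scheutzow [2] introduced the class $\mathcal J$ of distributions obeying the principle of one big jump. Under additional hypotheses, they proved that $F_I$ belongs to $\mathcal J$ if and only if the law of $M$ does, and that (1.1) then holds. Xu, Scheutzow, Wang and Cui [14] showed that one of those hypotheses, strong heavy-tailedness, can be replaced by heavy-tailedness.

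We give a necessary and sufficient condition for (1.1), with no regularity assumption on the tail. It takes any number of big jumps into account.

**Definition 1 (Big-jump index).** Let $\mu$ be a finite measure on $[0,\infty)$ with unbounded support. Write $\overline\mu(x)=\mu((x,\infty))$, let $\mu_{>K}$ be the restriction of $\mu$ to $(K,\infty)$, and let $\mu_{>K}^{n*}$ be the $n$-fold convolution of that restriction. For $s,L\ge0$ put

$$V_{s,L}(x):=\int_{(x,\infty)}e^{s\min(z-x,L)}\mu(dz)=\overline\mu(x)+s\int_0^Le^{sy}\,\overline\mu(x+y)\,dy,\tag{1.2}$$

and define

$$b_n(s):=\lim_{K\to\infty}\limsup_{x\to\infty}\frac{\overline{\mu_{>K}^{n*}}(x)}{V_{s,K}(x)},\qquad \kappa_\mu(s):=\limsup_{n\to\infty}b_n(s)^{1/n}\in[0,\infty].$$

The limit in $K$ exists by monotonicity. For heavy tails only $s=0$ is needed. If $Y_1,Y_2,\dots$ are i.i.d. with law $\mu$, then

$$b_n(0)=\lim_{K\to\infty}\limsup_{x\to\infty}\frac{\mathbb P(Y_1+\dots+Y_n>x,\ \min_{i\le n}Y_i>K)}{\mathbb P(Y_1>x)}.$$

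Let $X$ denote an increment of the walk. Our main result, Theorem 8, states that (1.1) holds if and only if

$$\sup_{s\ge0:\ \mathbb Ee^{sX}<\infty}\Big\{\frac{\mathbb Ee^{sX}-1}{s}+\kappa_{F_I}(s)\Big\}<0,\tag{1.3}$$

where the fraction is read as $a$ at $s=0$. For heavy tails this is the inequality $|a|>\kappa_{F_I}(0)$.

Section 2 relates $\kappa$ to known distribution classes and computes the optimal rate in Kesten's bound. Section 3 contains the criterion (1.3), the complete theorem for $\mathcal J$ (Theorem 9), and an example with a nontrivial critical drift. The proofs are collected in Section 4.

## 2. Basic properties of the big-jump index

### 2.1. Notation and set-up

For a finite measure $\nu$ on $\mathbb R$, let $|\nu|$ be its mass and $\hat\nu(s)=\int e^{sx}\nu(dx)$. Put $\gamma(\nu)=\sup\{s\ge0:\hat\nu(s)<\infty\}$. We call $\nu$ heavy-tailed if $\gamma(\nu)=0$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$, as $x\to\infty$. The letter $C$ denotes finite positive constants.

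Write $\nu\preceq\eta$ if $\overline\nu\le\overline\eta$ on all of $\mathbb R$, and $\nu\le\eta$ for the stronger setwise inequality. The order $\preceq$ is preserved by convolution and by restriction to $(K,\infty)$. It implies $\int u\,d\nu\le\int u\,d\eta$ for every nondecreasing $u\ge0$.

Let $\mathcal M$ be the set of finite measures on $[0,\infty)$ with unbounded support. For $\mu,\nu\in\mathcal M$, the relation $\overline\mu\asymp\overline\nu$ is equivalent to $\mu\preceq C\nu$ and $\nu\preceq C\mu$. We use three subclasses of $\mathcal M$:

- $\mu\in\mathcal{OL}$ if $\overline\mu(x-1)=O(\overline\mu(x))$;
- $\mu\in\mathcal{OS}$ if $c_\mu:=\limsup_{x\to\infty}\overline{\mu^{2*}}(x)/\overline\mu(x)<\infty$;
- $\mu\in\mathcal J$ if $\lim_{K\to\infty}\limsup_{x\to\infty}\overline{\mu_{>K}^{2*}}(x)/\overline{\mu^{2*}}(x)=0$.

The last condition is one of the equivalent definitions in [2, Proposition 3]. We have $\mathcal J\subset\mathcal{OS}\subset\mathcal{OL}$, and all three classes are closed under weak tail-equivalence; see [9] and [2, Propositions 5 and 8]. The class $\mathcal J$ contains the subexponential class $\mathcal S$, the convolution equivalent classes $\mathcal S(\gamma)$ and the dominatedly varying distributions. It also contains heavy- and light-tailed laws that are not weakly tail-equivalent to any member of $\mathcal S$ or $\mathcal S(\gamma)$ [13, 14].

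### 2.2. Relation to the classes $\mathcal{OS}$ and $\mathcal J$

**Proposition 2.** *Let $\mu\in\mathcal M$ and $s\ge0$.*

(a) *For every $n\ge1$,*
$$b_n(s)=\inf_{K,L\ge0}\ \sup_{x\in\mathbb R}\ \overline{\mu_{>K}^{n*}}(x)/V_{s,L}(x).$$

(b) *We have $\kappa_\mu(s)\le\kappa_\mu(0)\le b_2(0)$. Moreover, $\kappa_\mu(0)<\infty$ if and only if $\mu\in\mathcal{OS}$.*

(c) *We have $\mu\in\mathcal J$ if and only if $b_2(0)=0$. In this case $\kappa_\mu\equiv0$.*

**Remark 3.** The index also vanishes for some laws outside $\mathcal J$. Let $\mu=F_1*F_2$ with $F_1,F_2\in\mathcal J$. Then $\mu_{>2K}\le(F_1)_{>K}*F_2+F_1*(F_2)_{>K}$. For $n\ge3$, every term of the $n$th power of the right side contains $(F_i)_{>K}^{2*}$ for some $i$. Proposition 2 therefore gives $b_n(0)=0$. However, $\mu$ need not belong to $\mathcal J$ [2, Example 11].

### 2.3. Kesten's bound and random sums

For $\mu\in\mathcal{OS}$, let $A_n(\mu)$ be the least constant with $\mu^{n*}\preceq A_n(\mu)\mu$. Since $A_{n+m+1}\le A_{n+1}A_{m+1}$, the limit

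$$\rho(\mu):=\lim_{n\to\infty}A_n(\mu)^{1/n}$$

exists and is finite. It is the optimal exponential rate in Kesten's bound.

For a distribution $F\in\mathcal{OS}$, Shimura and Watanabe [9, Proposition 2.4] proved $\rho(F)\le c_F-1$. This is the estimate used in [2]. If also $\overline F(x+y)\sim e^{-\gamma y}\overline F(x)$ for all $y$, then $\rho(F)\le c_F-\hat F(\gamma)$; see [11, Proposition 6.3]. In our notation the latter bound equals $\hat F(\gamma)+b_2(0)$. The exact value is as follows.

**Theorem 4.** *Let $\mu\in\mathcal{OS}$ and $\gamma=\gamma(\mu)$. Then $\gamma$ and $\hat\mu(\gamma)$ are finite, and*

$$\rho(\mu)=\sup_{0\le s\le\gamma}\{\hat\mu(s)+\kappa_\mu(s)\}.$$

*In particular, $\rho(\mu)=\hat\mu(\gamma)$ if $\mu\in\mathcal J$, and $\rho(\mu)=|\mu|+\kappa_\mu(0)$ if $\mu$ is heavy-tailed.*

**Corollary 5.** *Let $F\in\mathcal{OS}$ be a distribution, and let $F_N=\sum_{n\ge0}p_nF^{n*}$ for probability weights with $p_0<1$. Let $r$ be the radius of convergence of $\sum p_nz^n$. Then $\overline{F_N}\asymp\overline F$ holds if $r>\rho(F)$ and fails if $r<\rho(F)$. For geometric weights it also fails if $r=\rho(F)$.*

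Thus every light-tailed number of summands is admissible for heavy-tailed $F\in\mathcal J$, whereas [2, Proposition 14(a)] requires $r>c_F-1$.

The next result shows that the index can be positive, and that it can depend on $s$.

**Proposition 6.**

(a) *There is a long-tailed $\mu\in\mathcal{OS}$ with a completely monotone density $f\le1/3$ such that $|\mu|\le1/2$ and $\rho(\mu)=\pi^2/6$. Hence $\kappa_\mu(0)=\pi^2/6-|\mu|>1$.*

(b) *There is $\mu\in\mathcal{OS}$ with $\gamma=\gamma(\mu)>0$ such that $\kappa_\mu(s)<\kappa_\mu(0)$ for $0<s\le\gamma$, and $\rho(\mu)<\hat\mu(\gamma)+\kappa_\mu(0)$.*

## 3. Applications

### 3.1. Ruin theory and the supremum of a random walk

Let $X_1,X_2,\dots$ be i.i.d. with law $F$ on $\mathbb R$. Assume throughout that $\overline F(x)>0$ for all $x$ and that $a=\mathbb EX_1\in(-\infty,0)$. Put $S_0=0$, $S_n=X_1+\dots+X_n$ and $M=\sup_{n\ge0}S_n$. Let $F_M$ be the law of $M$, and let $\Psi=\overline{F_M}$. In the Sparre Andersen model, $X_k$ is the $k$th claim minus the premium earned since the previous claim, and $\Psi(x)$ is the ruin probability with initial capital $x$.

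Let $p=\mathbb P(M>0)\in(0,1)$. Let $G$ be the law of the first strict ascending ladder height, given that it exists. The integrated tail distribution is defined by

$$\overline{F_I}(x)=\min\Big\{1,\int_x^\infty\overline F(y)\,dy\Big\},\qquad x\ge0.$$

Write $\gamma=\gamma(F)$ and

$$a(s):=\frac{\hat F(s)-1}{s}\quad(s>0),\qquad a(0):=a.$$

By convexity of $\hat F$, the function $a(s)$ is nondecreasing. Our starting point is the following result.

**Theorem 7 (Beck, Blath and Scheutzow [2, Theorem 19]).** *Assume $F_I\in\mathcal{OL}$ and one of the following:*

(i) *$p(c_G-1)<1$;*

(ii) *$F_M\in\mathcal{OS}$;*

(iii) *$F_I\in\mathcal J$ and $e^{sx}\overline{F_I}(x)\to\infty$ for all $s>0$.*

*Then $F_I\in\mathcal J$, $G\in\mathcal J$ and $F_M\in\mathcal J$ are equivalent, and they imply $\Psi\asymp\overline G\asymp\overline{F_I}$.*

We first characterize weak tail-equivalence, without assuming that $F_I$ belongs to any class.

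**Theorem 8.** *The following assertions are equivalent:*

1. *$\Psi\asymp\overline{F_I}$;*
2. *$G\in\mathcal{OS}$ and $p\rho(G)<1$;*
3. *$\sup\{a(s)+\kappa_{F_I}(s):s\ge0,\ \hat F(s)<\infty\}<0$.*

*In particular, if $F$ is heavy-tailed, then*

$$\Psi\asymp\overline{F_I}\quad\Longleftrightarrow\quad|a|>\kappa_{F_I}(0).$$

The critical drift $\kappa_{F_I}(0)$ depends only on the right tail of $F$. Weak tail-equivalence fails at the critical drift itself.

For $\mathcal J$ we also obtain exact asymptotics. Let $M'$ be a copy of $M$ independent of the walk, and put

$$\Lambda(dy):=\sum_{n\ge0}\mathbb P(S_n+M'\in dy).$$

Here $S_n$ represents the position before a big jump and $M'$ the further ascent after it.

**Theorem 9.** *The following assertions are equivalent:*

1. *$F_I\in\mathcal J$, and either $\gamma=0$ or $\hat F(\gamma)<1$;*
2. *$G\in\mathcal J$ and $p\hat G(\gamma)<1$;*
3. *$F_M\in\mathcal J$;*
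4. *for every function $g$ with $g(x)\to\infty$ and $g(x)\le x/2$,*
$$\Psi(x)\sim\int_{(-\infty,g(x)]}\overline F(x-y)\,\Lambda(dy);$$
5. *$F_I\in\mathcal J$ and $\Psi\asymp\overline G\asymp\overline{F_I}$.*

Assertion (4) plays the role of the relation $\Psi\sim\overline{F_I}/|a|$ for $\mathcal S$. It is also the analogue of the relation $\Psi\sim\hat\Lambda(\gamma)\overline F$ for $\mathcal S(\gamma)$, where $\hat\Lambda(\gamma)=\mathbb Ee^{\gamma M}/(1-\hat F(\gamma))$; see [3, 7, 16].

Theorem 9 contains Theorem 7, because each of (i)–(iii) implies $p\hat G(\gamma)<1$. Under (i), use $\hat G(\gamma)\le\rho(G)\le c_G-1$. Under (iii), $\gamma=0$. Under (ii), Theorem 4 gives $\widehat{F_M}(\gamma')<\infty$ at $\gamma'=\gamma(F_M)\le\gamma$. Hence $p\hat G(\gamma')<1$, and continuity of $\hat G$ on $[0,\gamma)$ forces $\gamma'=\gamma$.

### 3.2. A positive critical drift

Let $\mu$ and $f$ be as in Proposition 6(a).

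**Corollary 10.**

(a) *For every $a<0$ there is a law $F$ with mean $a$ and $\overline F=f$ on $(0,\infty)$. For any such law, $F_I$ is long-tailed and belongs to $\mathcal{OS}$. Moreover, $\Psi\asymp\overline{F_I}$ holds if and only if $|a|>\pi^2/6-|\mu|$.*

(b) *Consider the Cramér–Lundberg model with claim tail $f/f(0)$, arrival rate $f(0)$ and premium rate $c$. The claims are a mixture of exponentials, and the net profit condition is $c>|\mu|$. However, $\Psi\asymp\overline\mu$ holds if and only if $c>\pi^2/6$.*

*Proof.* For (a), place the remaining mass $1-f(0)$ at a suitable negative point. Since $\overline{F_I}=\overline\mu$ on $[0,\infty)$, Theorem 8 applies. For (b), the Pollaczek–Khinchine formula gives $pG=\mu/c$. Apply Corollary 5. ∎

**Remark 11.** Case (iii) of Theorem 7 is proved in [2] through an upper bound $\Psi=O(\overline{F_I})$ quoted from [15, Theorem 1.4]. That bound is read there as holding for all strongly heavy-tailed $F_I\in\mathcal{OS}$. Long-tailed laws are strongly heavy-tailed, so Corollary 10(a) disproves the bound in this generality. We know [15] only through the account in [2], and this remark concerns that reading. The conclusion of case (iii) is correct by Theorem 9, whose proof does not use [15].

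## 4. Proofs

We begin with three lemmas.

**Lemma 12.** *Let $\mu\in\mathcal M$ and $t>0$. If $\Sigma:=\sum_{n\ge1}t^{-n}\mu^{n*}\preceq C\mu$, then $\mu\in\mathcal{OS}$ and $\rho(\mu)\le t-1/C$.*

*Proof.* The term $n=2$ gives $\mu\in\mathcal{OS}$. From $\Sigma*\mu+\mu=t\Sigma$ we get $\Sigma*\mu\preceq(t-1/C)\Sigma$. Hence
$$\mu^{(n+1)*}\preceq t\,\Sigma*\mu^{n*}\preceq tC(t-1/C)^n\mu.\qquad∎$$

Banach algebra methods for convolution tails go back to Chover, Ney and Wainger [4]. We need a multiplicative functional that also respects $\preceq$. The construction below is the classical Krein–Rutman argument for commuting positive operators [8]. The statement is also close to Strassen's duality for preordered semirings [10].

**Lemma 13.** *Let $\mu\in\mathcal{OS}$, and let $\mathcal C$ be the set of finite measures $\nu$ on $\mathbb R$ with $\nu\preceq C\mu$ for some $C$. There is an additive, positively homogeneous, $\preceq$-monotone map $\chi:\mathcal C\to[0,\infty)$ such that*

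$$\chi(\nu*\eta)=\chi(\nu)\chi(\eta),\qquad\chi(\delta_0)=1,\qquad\chi(\mu)=\rho(\mu).$$

*Proof.* The set $\mathcal C$ contains all compactly supported finite measures, and it is closed under sums and convolutions. Let $E$ be the Banach space of real Borel functions $u$ on $\mathbb R$ with $\|u\|=\sup|u|/\overline\mu<\infty$. For $\nu\in\mathcal C$ put $T_\nu u(x)=\int u(x-y)\nu(dy)$. Since $T_\nu\overline\mu=\overline{\nu*\mu}\in E$, these are commuting, bounded, positive operators on $E$.

Call a positive linear functional $\phi$ on $E$ a *state* if $\phi(\overline\mu)=1$. The states form a weak\* compact convex set.

*Step 1.* Write $T=T_\mu$ and $\rho=\rho(\mu)$, so that $\|T^n\|=A_{n+1}(\mu)$. For $t>\rho$ let $R_t=\sum_{n\ge0}t^{-n-1}T^n$. Lemma 12 gives $\|R_t\overline\mu\|\ge1/(t-\rho)$. Choose $x_t$ with $R_t\overline\mu(x_t)\ge\overline\mu(x_t)/(2(t-\rho))$, and define the state

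$$\phi_t(u)=R_tu(x_t)/R_t\overline\mu(x_t).$$

Since $R_tT=tR_t-\mathrm{Id}$, we have $|\phi_t(Tu)-t\phi_t(u)|\le2(t-\rho)\|u\|$. Take a cluster point as $t\downarrow\rho$. It shows that the compact convex set $Z_0$ of states with $\phi\circ T=\rho\phi$ is nonempty.

*Step 2.* For $\nu\in\mathcal C$ define a continuous map on the states by

$$\Theta_\nu\phi=\frac{\phi+\phi\circ T_\nu}{1+\phi(T_\nu\overline\mu)}.$$

By commutativity, $\Theta_\nu$ preserves every equation of the form $\phi\circ T_\eta=c\phi$. By compactness and Zorn's lemma, there is a minimal nonempty closed convex set $Z\subset Z_0$ that is invariant under all $\Theta_\nu$.

Fix $\nu$. By the Schauder–Tychonoff theorem, $\Theta_\nu$ has a fixed point in $Z$. This fixed point satisfies $\phi\circ T_\nu=\chi(\nu)\phi$ for some number $\chi(\nu)\ge0$. The solutions of that equation in $Z$ form a nonempty closed convex invariant set, which must therefore be $Z$.

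Consequently, any one $\phi\in Z$ satisfies $\phi\circ T_\nu=\chi(\nu)\phi$ for all $\nu$. This gives the three displayed properties. The others follow from $\chi(\nu)=\phi(\overline{\nu*\mu})$. ∎

**Lemma 14.** *For $\chi$ as in Lemma 13, there is a finite $\sigma\in[0,\gamma(\mu)]$ such that $\chi(\nu)=\hat\nu(\sigma)$ for all compactly supported $\nu$. If $\nu\in\mathcal M$ and $\overline\nu\asymp\overline\mu$, then $\chi_\infty(\nu):=\lim_{K\to\infty}\chi(\nu_{>K})$ satisfies*

$$\chi(\nu)=\hat\nu(\sigma)+\chi_\infty(\nu),\qquad\chi_\infty(\nu)\le\kappa_\nu(s)\quad\text{if }s=0\text{ or }0<s<\sigma.$$

*Proof.* The function $y\mapsto\chi(\delta_y)$ is nondecreasing, turns sums into products and equals $1$ at $0$. So it is $e^{\sigma y}$ for some $\sigma\ge0$. A compactly supported measure lies, in the order $\preceq$, between its roundings down and up to the grid $\varepsilon\mathbb Z$. Letting $\varepsilon\to0$ gives $\chi(\nu)=\hat\nu(\sigma)$ for such measures.

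Now let $\overline\nu\asymp\overline\mu$. Splitting $\nu$ at $K$ and letting $K\to\infty$ gives the stated identity. In particular $\hat\mu(\sigma)<\infty$, so $\sigma\le\gamma(\mu)$.

Define $V$ and $b_n$ from $\nu$. By (1.2), $V_{s,L}$ is the tail of $\nu*\eta_L$, where

$$\eta_L(dy)=\delta_0(dy)+se^{-sy}1_{[-L,0]}(y)\,dy.$$

If $s=0$ or $s<\sigma$, then $\chi(\eta_L)=1+s\int_0^Le^{(s-\sigma)y}dy\le C_s$, with $C_s$ independent of $L$. For $b>b_n(s)$, Proposition 2(a) provides $K,L$ with $\nu_{>K}^{n*}\preceq b\,\nu*\eta_L$. Hence

$$\chi_\infty(\nu)^n\le\chi(\nu_{>K})^n\le b\,C_s\,\chi(\nu).$$

Let $b\downarrow b_n(s)$, take $n$th roots and let $n\to\infty$. ∎

### 4.1. Proof of Proposition 2

(a) The ratio is nonincreasing in $K$ and in $L$, so the infimum is at least $b_n(s)$. Conversely, let $b>b_n(s)$. There are $K_0,x_0$ with $\overline{\mu_{>K_0}^{n*}}(x)\le bV_{s,K_0}(x)$ for $x\ge x_0$. For $K=\max(K_0,x_0)$ we then have $\overline{\mu_{>K}^{n*}}\le bV_{s,K}$ on $[K,\infty)$. On $(-\infty,K]$ the left side is constant and the right side is nonincreasing. So the inequality holds on $\mathbb R$.

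(b) The first inequality follows from $V_{s,L}\ge\overline\mu$. If $b>b_2(0)$, then $\mu_{>K}^{2*}\preceq b\mu$ for some $K$. Restricting to $(K,\infty)$ gives $\mu_{>K}^{2*}\preceq b\mu_{>K}$. By induction $b_n(0)\le b^{n-1}$, so $\kappa_\mu(0)\le b_2(0)$. This is finite for $\mu\in\mathcal{OS}$.

Conversely, if $\kappa_\mu(0)<\infty$, then for some $n\ge2$ and some $K$,

$$\overline\mu(K)^{n-2}\mu_{>K}^{2*}\preceq\mu_{>K}^{n*}\preceq C\mu.$$

Since also $\mu\preceq C\mu_{>K}$, we get $\mu\in\mathcal{OS}$.

(c) This follows from $\overline{\mu^{2*}}\ge|\mu|\overline\mu$, the inclusion $\mathcal J\subset\mathcal{OS}$, and (b). ∎

### 4.2. Proofs of Theorem 4 and Corollary 5

*Proof of Theorem 4.* Write $A_n=A_n(\mu)$ and $\rho=\rho(\mu)$. If $s\ge0$ and $\hat\mu(s)<\infty$, then $\mu^{n*}\preceq A_n\mu$ gives

$$\hat\mu(s)^{n-1}\le A_n.\tag{4.1}$$

Thus $\hat\mu(s)\le\rho$. By monotone convergence, $\gamma<\infty$ and $\hat\mu(\gamma)\le\rho$.

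*Lower bound.* Fix $s\in[0,\gamma]$, integers $1\le j\le n$ and $K>0$. Put $\lambda=\mu-\mu_{>K}$. By the binomial formula,

$$\binom nj\mu_{>K}^{j*}*\lambda^{(n-j)*}\le\mu^{n*}\preceq A_n\mu.$$

Integrate the nondecreasing function $z\mapsto1_{\{z>x\}}e^{s\min(z-x,nK)}$. Since $\lambda^{(n-j)*}$ is carried by $[0,nK]$, we obtain

$$\binom nj\hat\lambda(s)^{n-j}\,\overline{\mu_{>K}^{j*}}(x)\le A_nV_{s,nK}(x),\qquad x\in\mathbb R.$$

Apply Proposition 2(a) and let $K\to\infty$. This gives $\binom nj\hat\mu(s)^{n-j}b_j(s)\le A_n$. For $t>\rho$, multiply by $t^{-n-1}$ and sum over $n\ge j$:

$$\frac{b_j(s)}{(t-\hat\mu(s))^{j+1}}\le\sum_{n\ge1}A_nt^{-n-1}<\infty.$$

The right side does not depend on $j$, so $\kappa_\mu(s)\le t-\hat\mu(s)$. Let $t\downarrow\rho$.

*Upper bound.* Lemmas 13 and 14 give $\rho\le\hat\mu(\sigma)+\kappa_\mu(s)$ for $s=0$ and for $0<s<\sigma$. If $\sigma=0$, we are done. Otherwise let $s\uparrow\sigma$ and use the continuity of $\hat\mu$. ∎

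*Proof of Corollary 5.* We always have $\overline{F_N}\ge(1-p_0)\overline F$. If $r>\rho(F)$, then $\sum_{n\ge1}p_nA_n(F)<\infty$, which gives the upper bound. Conversely, $F_N\preceq CF$ implies $p_nA_n(F)\le C$ for all $n\ge1$, so $r\ge\rho(F)$. For geometric weights, Lemma 12 makes this inequality strict. ∎

### 4.3. Proof of Proposition 6

Let $\Phi(z)=\sum_{n\ge1}n^{-2}z^n$ and $\zeta=\Phi(1)=\pi^2/6$. Power series of measures are taken with respect to convolution. Both examples have the form $\mu=\Phi(\nu)$, where $\nu$ is a nonzero measure on $(0,\infty)$ with $|\nu|\le1/3$. Thus $|\mu|\le1/2$.

If $j$ positive integers have sum $n$, one of them is at least $n/j$. So the coefficient of $z^n$ in $\Phi^j$ is at most $j^3\zeta^{j-1}n^{-2}$. It follows that

$$\mu\in\mathcal{OS},\qquad\rho(\mu)\le\zeta.\tag{4.2}$$

We construct $\nu$ as an increasing limit of measures $\nu_k$, and put $\mu_k=\Phi(\nu_k)$. Since $\Phi'\le2$ on $[0,1/3]$,

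$$|\mu-\mu_k|\le2|\nu-\nu_k|.\tag{4.3}$$

(a) Let $\nu_k$ have density $\sum_{i\le k}(w_i/i)e^{-x/i}$. The weights $0<w_i\le4^{-i}$ are chosen inductively, starting from $w_1=1/4$.

Given $\nu_k$, there is $\theta\in(0,1/k)$ with $\hat\nu_k(\theta)=1$, and so $\hat\mu_k(\theta)=\zeta$. By (4.1) there is $x_k$ with

$$\overline{\mu_k^{k*}}(x_k)\ge\tfrac12\zeta^{k-1}\,\overline{\mu_k}(x_k).$$

Put $w_{k+1}=4^{-k-1}\min_{i\le k}\overline{\mu_i}(x_i)$. Then (4.3) gives $\overline\mu(x_k)\le2\overline{\mu_k}(x_k)$. Hence $A_k(\mu)\ge\zeta^{k-1}/4$ for every $k$, and $\rho(\mu)=\zeta$. Since $\mu\ge\nu$, we have $\gamma(\mu)=0$. Theorem 4 yields $\kappa_\mu(0)=\zeta-|\mu|$.

It remains to examine the density. We have

$$\mu_k=\int_0^1\log(1/t)\sum_{n\ge1}t^{n-1}\nu_k^{n*}\,dt.$$

The inner sum has Laplace transform $\ell/(1-t\ell)$, where $\ell(u)=\sum_{i\le k}w_i/(1+iu)$. The equation $\ell=1/t$ has a root between any two consecutive poles of $\ell$, and one in $(-1/k,0)$. These $k$ roots are all the poles of the proper rational function $\ell/(1-t\ell)$. They are simple, with residues $-1/(t^2\ell')>0$.

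The inner sum therefore has a density that is a positive combination of decaying exponentials. Its value at $0$ is $\lim_{u\to\infty}u\ell(u)\le1/3$. Integrate over $t$ and pass to the increasing limit in $k$. This shows that $\mu$ has a completely monotone density $f\le1/3$.

Finally, $\overline\mu$ is completely monotone and hence log-convex. Its hazard rate decreases to $\gamma(\mu)=0$, so $\mu$ is long-tailed.

(b) Let $\nu_k=\sum_{i\le k}w_i\delta_{x_i}$, where $w_i=4^{-i}e^{-x_i}$ and $x_1=1$. Given $\nu_{k-1}$, choose $\theta_k\in(1,2]$ with $\hat\nu_{k-1}(\theta_k)\le1/2$. Then choose $x_k\ge x_{k-1}+1$ so large that

$$e^{-\theta_kx_k}\le w_k/k,\qquad w_k\le w_{k-1}^k.$$

Since $\hat\nu(1)=1/3$, we have $\gamma(\mu)\ge1$. Put $\Phi_i=\Phi^{(i)}/i!$ and $c_i=\Phi_i(|\nu|)$. Then

$$\mu_k=\sum_{i\ge0}w_k^i\,\delta_{ix_k}*\Phi_i(\nu_{k-1}).\tag{4.4}$$

Fix $n\ge1$ and let $k\to\infty$. The terms with $i\ge n$ have total mass at most $(c_n+o(1))w_k^n$. By Markov's inequality with exponent $\theta_k$, a term with $i<n$ gives mass at most $e^2\Phi_i(1/2)w_k^n/k$ to $(nx_k-1,\infty)$. Also $|\mu-\mu_k|\le4w_k^{k+1}$ by (4.3). Thus

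$$\overline\mu(nx_k-1)\le(c_n+o(1))w_k^n.$$

Fix $j\ge1$, and let $d_n$ be the coefficient of $z^n$ in $(\sum_{i\ge1}c_iz^i)^j$. Once $x_k>K$, the sum of the terms of (4.4) with $i\ge1$ is at most $\mu_{>K}$. Hence

$$\overline{\mu_{>K}^{j*}}(nx_k-1)\ge(d_n+o(1))w_k^n.$$

It follows that $d_n\le b_j(0)c_n$ for all $n\ge1$. Multiplying by $(1-|\nu|)^n$ and summing gives $(\zeta-|\mu|)^j\le b_j(0)(\zeta-|\mu|)$. Therefore $\kappa_\mu(0)\ge\zeta-|\mu|$.

On the other hand, Theorem 4 and (4.2) give $\hat\mu(s)+\kappa_\mu(s)\le\rho(\mu)\le\zeta$ for $s\le\gamma$. Both claims follow because $\hat\mu$ is strictly increasing. ∎

### 4.4. Proof of Theorem 8

Let $H=pG$, and let $H_-$ be the law of the first weak descending ladder height. Put $U=\sum_{n\ge0}H^{n*}$ and $U_-=\sum_{n\ge0}H_-^{n*}$. We use the following standard facts [6, Chapter XII], [1, Chapter VIII]. The law $H_-$ is proper, with mean $a/(1-p)$, and

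$$F_M=(1-p)U,\qquad F=H+H_--H*H_-,\qquad\sum_{n\ge0}F^{n*}=U*U_-,\tag{4.5}$$

$$\overline H(x)=\int\overline F(x-u)\,U_-(du),\qquad x\ge0.\tag{4.6}$$

Let $I(dx)=\overline F(x)\,dx$ on $[0,\infty)$. Its tail eventually equals $\overline{F_I}$, so $\kappa_I=\kappa_{F_I}$. Let $Q(dy)=H_-((-\infty,y])\,dy$ on $(-\infty,0)$, and put $q=\hat Q$. The function $q$ is positive, continuous and nonincreasing on $[0,\infty)$. It satisfies $q(0)=|a|/(1-p)$ and $q(s)=(1-\hat H_-(s))/s$ for $s>0$.

By (4.5), $\overline F(x)=\int_{(x,\infty)}H_-((-\infty,x-z])\,H(dz)$ for $x\ge0$. This says that

$$I=(H*Q)|_{[0,\infty)}.\tag{4.7}$$

Consequently,

$$Q([-1,0])\,\overline H(x+1)\le\overline I(x)\le q(0)\overline H(x),\qquad x\ge0.\tag{4.8}$$

So $\overline I\asymp\overline H$ as soon as one of $I,H$ belongs to $\mathcal{OL}$. Also, $\hat F$, $\hat I$ and $\hat H$ are finite for the same $s\ge0$. For these $s$, (4.5) gives

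$$a(s)=q(s)(\hat H(s)-1).\tag{4.9}$$

Finally, note that $\rho(H)=p\rho(G)$.

*(1) ⇔ (2).* If (1) holds, then $\Psi=O(\overline H)$ by (4.8). Thus $\sum_{n\ge1}H^{n*}\preceq CH$, and Lemma 12 gives (2). If (2) holds, then $\Psi\asymp\overline H\asymp\overline I$ by Corollary 5 and (4.8).

*(2) ⇒ (3).* Here $H\preceq CI$, and the supremum in (3) is over the compact interval $[0,\gamma]$. We claim that

$$\kappa_I(s)\le q(s)\kappa_H(s).\tag{4.10}$$

Superscripts indicate the measure used in Definition 1. For $b>b_n^H(s)$, choose $K$ with $\overline{H_{>K}^{n*}}\le bV^H_{s,K}$ on $\mathbb R$. The first formula in (1.2) shows that, for $y,L\ge0$,

$$V^H_{s,K}(x+y)\le e^{-s\min(y,L)}V^H_{s,K+L}(x).$$

By (4.7), $I_{>K}\le H_{>K}*Q$. Therefore

$$\overline{I_{>K}^{n*}}(x)\le b\int V^H_{s,K}(x+|y|)\,Q^{n*}(dy)\le Cb\,V^I_{s,K+L}(x)\int e^{-s\min(|y|,L)}Q^{n*}(dy).$$

Apply Proposition 2(a), then let $L\to\infty$ and $b\downarrow b_n^H(s)$. We get $b_n^I(s)\le Cq(s)^nb_n^H(s)$, with $C$ independent of $n$. This proves (4.10).

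By (4.9), (4.10) and Theorem 4, for all $s\in[0,\gamma]$,

$$a(s)+\kappa_I(s)\le q(s)(\rho(H)-1)\le q(\gamma)(\rho(H)-1)<0.$$

*(3) ⇒ (2).* Let $\Delta<0$ be the supremum. Since $\kappa_I(0)<\infty$, we have $I\in\mathcal{OS}$. Hence $\overline H\asymp\overline I$ and $H\in\mathcal{OS}$. Take $\chi$ and $\sigma$ from Lemmas 13 and 14, with $\mu=H$. By (4.7),

$$H_{>K+L}*(Q|_{[-L,0]})\le I_{>K}.$$

Apply $\chi$, let $K\to\infty$ and then let $L\to\infty$. This gives $q(\sigma)\chi_\infty(H)\le\chi_\infty(I)$. So, for $s=0$ and for $0<s<\sigma$,

$$q(\sigma)(\rho(H)-1)=a(\sigma)+q(\sigma)\chi_\infty(H)\le a(\sigma)+\kappa_I(s)\le\Delta+a(\sigma)-a(s).$$

Take $s=0$ if $\sigma=0$, and let $s\uparrow\sigma$ otherwise. In both cases $\rho(H)<1$. ∎

### 4.5. Proof of Theorem 9

We keep the notation of Section 4.4. Define the finite measure

$$W=(1-p)U^{2*}=(1-p)\sum_{n\ge1}nH^{(n-1)*}.$$

By (4.5), $\Lambda=W*U_-$. Put

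$$P_K(x)=\int_{[0,K]}\overline H(x-z)\,W(dz),\qquad\Psi_K(x)=\int_{(-\infty,K]}\overline F(x-y)\,\Lambda(dy).$$

**Lemma 15.** *For $0<K\le L\le x/2$,*

$$P_K(x)+(1-p)\overline{H_{>K}^{2*}}(x)\le\Psi(x)\le P_K(x)+\overline{U_{>K/2}^{2*}}(x),\tag{4.11}$$

$$P_K(x)\le\Psi_K(x)\le P_L(x)+\overline H(x-K)\overline W(L).\tag{4.12}$$

*Proof.* Give the sequences $(y_1,\dots,y_n)$, $n\ge1$, the measure $(1-p)H^{\otimes n}$. Then $\Psi(x)$ is the measure of the sequences with sum greater than $x$. The quantity $P_K(x)$ counts such a sequence once for each index $i$ with $\sum_{j\ne i}y_j\le K$.

At such an index $y_i>x-K\ge K$, so there is at most one. There is none if $n=2$ and both entries exceed $K$. This proves the lower bound in (4.11).

For the upper bound, let $i$ be the first index with $y_1+\dots+y_i>K/2$. If $y_{i+1}+\dots+y_n\le K/2$, the sequence is counted by $P_K(x)$. Otherwise it consists of two blocks whose sums both exceed $K/2$. Summing over the lengths of the blocks bounds this contribution by $\overline{U_{>K/2}^{2*}}(x)$.

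For (4.12), write $\Psi_K(x)=\int h(z)\,W(dz)$ with

$$h(z)=\int_{(-\infty,K-z]}\overline F(x-z-u)\,U_-(du).$$

By (4.6), $h(z)\le\overline H(x-z)$ for $z\le L$, with equality for $z\le K$. For $z>L$, restart the descending ladder height process at its first point $v$ in $(-\infty,K-z]$. The strong Markov property and (4.6) give $h(z)=\mathbb E\,\overline H(x-z-v)\le\overline H(x-K)$. ∎

*Proof of Theorem 9.* By (4.8), $F_I\in\mathcal J$ if and only if $G\in\mathcal J$, and then $\overline G\asymp\overline{F_I}$. The second condition in (1) says that $a(\gamma)<0$. So (1) ⇔ (2) follows from (4.9).

If $F_I\in\mathcal J$, then $\kappa_{F_I}\equiv0$, and the supremum in Theorem 8 equals $a(\gamma)$. This gives (1) ⇔ (5). Closure of $\mathcal J$ under weak tail-equivalence gives (5) ⇒ (3).

*(3) ⇒ (4).* Since $U\in\mathcal J$, Proposition 2 gives

$$\sup_x\overline{U_{>K}^{2*}}(x)/\overline U(x)\to0\qquad(K\to\infty).$$

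Take $K=L=g(x)$ in Lemma 15. Then (4.11) yields $\Psi(x)\sim P_{g(x)}(x)$. Moreover $H\le U$, $W\preceq CU$ and $x-K\ge K$, so

$$\overline H(x-K)\overline W(K)\le C\,\overline U(x-K)\overline U(K)\le C\,\overline{U_{>K}^{2*}}(x)=o(\Psi(x)).$$

By (4.12), $\Psi(x)\sim\Psi_{g(x)}(x)$.

*(4) ⇒ (2).* Let $\varepsilon\in(0,1)$. There is $K>0$ with

$$\Psi_K(x)\ge(1-\varepsilon)\Psi(x)\quad\text{for all large }x.\tag{4.13}$$

Otherwise there are increasing points $x_k\ge2k$ with $\Psi_k(x_k)<(1-\varepsilon)\Psi(x_k)$. A function $g$ equal to $k$ on $[x_k,x_{k+1})$ would then violate (4).

By (4.5), (4.13) and (4.12), for large $x$,

$$(1-p)\overline H(K+1)\overline H(x-K-1)\le\Psi(x)\le\frac{|W|}{1-\varepsilon}\,\overline H(x-K).$$

Hence $H\in\mathcal{OL}$, and then $\Psi=O(\overline H)$. Lemma 12 and Theorem 4 give $H\in\mathcal{OS}$ and $p\hat G(\gamma)\le\rho(H)<1$.

Finally, for $L\ge K$ and large $x$, (4.11)–(4.13) give

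$$(1-p)\overline{H_{>L}^{2*}}(x)\le\Psi(x)-P_L(x)\le\varepsilon\Psi(x)+\overline H(x-K)\overline W(L).$$

Divide by $\overline H(x)$, let $x\to\infty$ and then let $L\to\infty$. Since $H\in\mathcal{OL}$, we obtain

$$(1-p)\,b_2^H(0)\le\varepsilon\limsup_{x\to\infty}\Psi(x)/\overline H(x).$$

The upper limit is finite and does not depend on $\varepsilon$. Thus $b_2^H(0)=0$, and $G\in\mathcal J$ by Proposition 2(c). ∎
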